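\documentclass[preprint,prd,nofootinbib,tightenlines,amsmath,amssymb]{revtex4}
\usepackage{slashed}
\begin{document}

\title{A Light Darkon without Cancellations in Direct Searches \\ and in Invisible Higgs Decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A light real scalar dark matter particle, the darkon, can coexist with a standard-model-like Higgs boson $h$ in the type-III two-Higgs-doublet model. In existing solutions where it annihilates nonresonantly into quarks, it escapes direct searches through cancellations, such as tuned isospin violation. We show that this is unavoidable for flavor-diagonal scalar couplings. For a 50-GeV thermal darkon and extra Higgs bosons at 200 GeV or above, the LZ limit demands a cancellation to about one part in 75 or better, whatever the Yukawa couplings. We then show that the same fields admit a solution with no cancellation. If the darkon interacts only through the $CP$-odd Higgs bilinear, its spin-independent amplitude on every nucleus and the $h\to DD$ amplitude have no term linear in the portal coupling. This holds to all orders in the $CP$-conserving interactions. We calculate the leading terms that survive. In an example with the observed relic density and radiative corrections included up to 10 TeV, they respect the LZ limit even when added in absolute value. The darkon-nucleon cross-section is about $5\times10^{-49}\,{\rm cm}^2$, four orders of magnitude below the best that the light-quark isospin-violating solution achieves in xenon, and ${\cal B}(h\to DD)\simeq2\times10^{-4}$.
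\end{abstract}

\maketitle

\section{Introduction}

The 125-GeV Higgs boson $h$ has so far behaved as the standard model (SM) predicts, and its invisible branching ratio is below 10.7\%~\cite{atlas}. Meanwhile, the LZ Collaboration has limited the spin-independent cross-section of dark matter (DM) on nucleons to $2.2\times10^{-48}\,{\rm cm}^2$ at a mass of 40 GeV~\cite{lz}. These results leave little room for the simplest Higgs-portal model, in which the DM is a real singlet $D$ called the darkon~\cite{darkon}. A thermal darkon lighter than $m_h/2$ survives there only next to the Higgs pole~\cite{escudero}.

He, Ren, and Tandean~\cite{hrt} showed that a light darkon can be reconciled with a SM-like Higgs in the type-III two-Higgs-doublet model plus darkon (THDM+D). They set the $hDD$ coupling to zero and let the heavier scalar $H$ mediate the annihilation. To weaken the xenon limits they arranged a neutron-to-proton coupling ratio near $-0.7$. This required light-quark Yukawa couplings enhanced by ${\cal O}(10^3)$ and, as they noted, some fine-tuning.

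Later studies developed both isospin violation and $h$-$H$ interference~\cite{later}. The closest to ours is that of Altmannshofer, Maddock, and Profumo~\cite{amp}. They located points where nuclear scattering and $h\to DD$ are suppressed together, and found that for a light darkon these points are highly tuned. Other known options rely on a nearby pole or threshold~\cite{pole}, on annihilation into leptons~\cite{lepton}, or on replacing the darkon by a pseudo-Goldstone boson~\cite{png}.

We ask here whether a light darkon can annihilate into quarks, far from any pole or threshold, without a cancellation in either observable. We find that it can, through the $CP$-odd Higgs bilinear. This coupling is not new. It is written down in Ref.~\cite{amp}, where its tree-level scattering is noted to be spin dependent and it is then set to zero. Complex singlet portals also appear in Ref.~\cite{cpv}. Hiding DM behind a pseudoscalar mediator is a familiar idea for fermionic DM~\cite{coy}, for which the loop corrections are known~\cite{loops}. To our knowledge the following results are new: a lower bound on the cancellation needed with scalar couplings, an all-orders selection rule for the darkon with a purely $CP$-odd portal, and the calculation showing that the remaining amplitude satisfies the current limit term by term.

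Section~\ref{model} describes the model. In Sec.~\ref{even} we bound the cancellation required with scalar couplings. In Sec.~\ref{odd} we derive the selection rule and the surviving amplitudes, and in Sec.~\ref{example} we compare them with data. We conclude in Sec.~\ref{concl}. An appendix treats the darkon-gluon coupling.

\section{Darkon interactions in THDM+D\label{model}}

We use the basis in which only $H_1$ has a vacuum expectation value, $v=246$ GeV. In unitary gauge the neutral components of $H_1$ and $H_2$ are $(v+h)/\sqrt2$ and $(H+iA)/\sqrt2$. As in Ref.~\cite{hrt}, we take $h$ to have SM couplings. A potential that ensures this is
\begin{align}
V={}&\tfrac12Z_1\big(|H_1|^2-\tfrac12v^2\big)^2+Y_2|H_2|^2+\tfrac12Z_2|H_2|^4+Z_3|H_1|^2|H_2|^2\nonumber\\
&+Z_4|H_1^\dagger H_2|^2+\tfrac12Z_5\big[(H_1^\dagger H_2)^2+{\rm H.c.}\big],\label{V}
\end{align}
with real parameters. It gives $m_A^2=Y_2+\bar Zv^2/2$, where $\bar Z=Z_3+Z_4-Z_5$. We take the Yukawa couplings to be flavor diagonal,
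\begin{equation}
{\cal L}_Y=-\sum_f\frac{m_f}{v}\,\bar f\big[v+h+k_f(H+i\eta_f\gamma_5A)\big]f .\label{LY}
\end{equation}
The $k_f$ are free real numbers, and $\eta_f=-1$ for up-type quarks and $+1$ otherwise.

The general renormalizable Lagrangian even in $D$ is
\begin{align}
{\cal L}_D={}&\tfrac12(\partial D)^2-\tfrac12m_0^2D^2-\tfrac14\lambda_DD^4\nonumber\\
&-\big[\lambda_h|H_1|^2+\lambda'|H_2|^2+2\lambda_H\,{\rm Re}(H_1^\dagger H_2)+2\lambda_A\,{\rm Im}(H_1^\dagger H_2)\big]D^2 .\label{LD}
\end{align}
Its cubic terms are $-vD^2(\lambda_hh+\lambda_HH+\lambda_AA)$. Reference~\cite{hrt} corresponds to $\lambda_h=\lambda_A=0$. Higgs exchange at squared momentum $s$ yields
\begin{gather}
{\cal L}_{\rm eff}=D^2\sum_qm_q\,\bar q\,(S_q+i\gamma_5P_q)\,q,\nonumber\\
S_q(s)=\frac{\lambda_h}{m_h^2-s}+\frac{\lambda_Hk_q}{m_H^2-s},\qquad P_q(s)=\frac{\eta_q\lambda_Ak_q}{m_A^2-s}.
\end{gather}
For $m_q\ll m_D$ the annihilation rate is then
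\begin{equation}
\sigma v_{\rm rel}(DD\to q\bar q)=\frac{3K}{\pi}\,m_q^2\big(S_q^2+P_q^2\big)_{s=4m_D^2},\label{ann}
\end{equation}
where $m_q$ is the running mass at $2m_D$ and $K\simeq1.25$ is the QCD correction~\cite{djouadi}. Away from poles, the relic density requires $\sigma v_{\rm rel}\simeq2.2\times10^{-26}\,{\rm cm^3/s}$~\cite{steigman}. We express this as
\begin{equation}
C_{\rm th}\equiv\Big(\frac{\pi\,\sigma v_{\rm rel}}{3K}\Big)^{1/2}=3.97\times10^{-5}\,{\rm GeV}^{-1}.\label{Cth}
\end{equation}

The spin-independent cross-section on a nucleon $N$ is
\begin{equation}
\sigma_{\rm el}^N=\frac{m_N^2\,{\cal A}^2}{\pi(m_D+m_N)^2},\qquad{\cal A}=\sum_q\sigma_qS_q(0),\qquad\sigma_q=\langle N|m_q\bar qq|N\rangle .\label{el}
\end{equation}
We adopt $\sigma_u+\sigma_d=59$ MeV and $\sigma_s=40$ MeV~\cite{sigma}. For heavy quarks we use the relation~\cite{svz}
\begin{equation}
m_Q\bar QQ\to-{\cal G}/12,\qquad{\cal G}=(\alpha_s/\pi)\,G^a_{\mu\nu}G^{a\mu\nu}.\label{svz}
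\end{equation}
With the trace anomaly it gives $\sigma_{c,b,t}=\frac2{27}(m_N-\sigma_u-\sigma_d-\sigma_s)=62$ MeV, so that $\sigma_{\rm tot}=\sum_q\sigma_q=286$ MeV.

Our reference mass is $m_D=50$ GeV. The LZ limit there lies between $2.2$ and $3\times10^{-48}\,{\rm cm}^2$, which means
\begin{equation}
|{\cal A}|<{\cal A}_{\max}=(7.2\ \text{to}\ 8.4)\times10^{-9}\,{\rm GeV}^{-1}.
\end{equation}
In each comparison we use the end of this range less favorable to our conclusion. When ${\cal A}$ is a sum of distinct contributions $a_i$, we define
\begin{equation}
\Delta=\frac{1}{{\cal A}_{\max}}\sum_i|a_i| .
\end{equation}
If $\Delta\le1$, the limit is satisfied whatever the relative signs. If $\Delta\gg1$, the terms must cancel to one part in $\Delta$.

\section{Scalar couplings and isospin violation\label{even}}

We first consider the isospin-violating solution of Ref.~\cite{hrt}. In it the $u$ and $d$ channels supply the relic density, with $m_uS_u\simeq-m_dS_d$. Xenon has several isotopes, so its rate cannot be made to vanish~\cite{xenophobic}. With one-body currents and a common form factor, a xenon detector measures
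\begin{equation}
{\cal A}_{\rm Xe}^2=\frac{\big\langle[54({\cal A}_p-{\cal A}_n)+{\cal N}{\cal A}_n]^2\big\rangle}{\langle{\cal N}^2\rangle}\ \ge\ \frac{54^2\,{\rm Var}({\cal N})}{\langle{\cal N}^2\rangle^2}\,({\cal A}_p-{\cal A}_n)^2 .
\end{equation}
Here ${\cal N}$ is the mass number, with mean 131.4 and variance 4.6. The inequality follows by minimizing over ${\cal A}_n$ at fixed ${\cal A}_p-{\cal A}_n$.

The difference is $|{\cal A}_p-{\cal A}_n|\simeq2g_S|m_uS_u(0)|$. The isovector scalar charge $g_S$ is 1.0 at 2 GeV~\cite{gs}, and hence 1.8 at 100 GeV. Equations~(\ref{ann}) and (\ref{Cth}) fix $|m_uS_u(0)|=(1-4m_D^2/m_H^2)\,C_{\rm th}/\sqrt2$. For $m_D=50$ GeV and $m_H\ge200$ GeV we obtain
\begin{equation}
|{\cal A}_{\rm Xe}|\gtrsim5\times10^{-7}\,{\rm GeV}^{-1},\qquad\sigma_{\rm el}^N\gtrsim10^{-44}\,{\rm cm}^2,\label{iv}
\end{equation}
which is far above the LZ limit.

Other Yukawa couplings can lower the rate, but only through cancellations. To see this, let all the $k_q$ and $\lambda_{h,H}$ be arbitrary, and average $\sigma_q$ over the nucleons in xenon. The amplitude consists of the seven terms
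\begin{equation}
a_h=\frac{\lambda_h\sigma_{\rm tot}}{m_h^2},\qquad a_q=\frac{\lambda_Hk_q\sigma_q}{m_H^2}.
\end{equation}
The top quark enters the annihilation through $DD\to gg$. Comparing the Higgs widths into $gg$ and $q\bar q$~\cite{djouadi} shows that it acts in Eq.~(\ref{ann}) like a quark of mass $\hat m_t=2m_D\alpha_s/(\sqrt{27}\,\pi)\simeq0.7$ GeV. This stays below 1 GeV after QCD corrections. For the other quarks we put $\hat m_q=m_q$.

Let $r_S$ be the fraction of the thermal rate that goes into hadrons through the $S_q$. Then $\sqrt{r_S}\,C_{\rm th}$ is the length of the vector with components $\hat m_qS_q(4m_D^2)$. This vector is linear in the seven terms, so the triangle inequality gives
\begin{gather}
\sqrt{r_S}\,C_{\rm th}\le w_h|a_h|+\sum_qw_q|a_q|,\nonumber\\
w_h=\frac{\big(\sum_q\hat m_q^2\big)^{1/2}}{\sigma_{\rm tot}(1-4m_D^2/m_h^2)},\qquad w_q=\frac{\hat m_q}{\sigma_q(1-4m_D^2/m_H^2)} .
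\end{gather}
With $m_b=2.85$ GeV, the ratios $\hat m_q/\sigma_q$ are about 0.07, 0.07, 1.3, 10, and 46 for $u,d,s,c$, and $b$, and at most 16 for $t$. Also, $w_h\le30$ for $m_D\le50$ GeV. The largest weight is therefore $w_b$, and
\begin{equation}
\Delta\ \ge\ \frac{\sigma_b}{m_b}\Big(1-\frac{4m_D^2}{m_H^2}\Big)\frac{C_{\rm th}}{{\cal A}_{\max}}\sqrt{r_S}\ \gtrsim\ 75\sqrt{r_S}.\label{bound}
\end{equation}
The number refers to $m_D=50$ GeV and $m_H\ge200$ GeV.

This bound covers isospin violation, $h$-$H$ interference, and cancellations between flavors alike. It is unchanged by further scalars heavier than $H$, which only add terms with smaller weights. It also shows that $\Delta\le1$ requires $r_S<2\times10^{-4}$. Thus a darkon that annihilates through flavor-diagonal quark couplings to such mediators can avoid cancellations only if those couplings are almost purely pseudoscalar.

\section{$CP$-odd portal in THDM+D\label{odd}}

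We are led to impose, at a renormalization scale $\Lambda$ in the $\overline{\rm MS}$ scheme,
\begin{equation}
\lambda_h=\lambda_H=\lambda'=0,\qquad\lambda_A\neq0,\label{bc}
\end{equation}
with a $CP$-conserving Higgs potential. Both ${\cal A}$ and the $hDD$ coupling then vanish at tree level. This alone would not be enough. By Eq.~(\ref{bound}), a correction that turned one or two percent of the pseudoscalar amplitude into a scalar one would violate the LZ limit, and QCD, electroweak, and nuclear corrections are commonly that large. We now show that none of them has this effect.

For the moment we neglect the Kobayashi-Maskawa (KM) phase and $\bar\theta_{\rm QCD}$. The operator multiplying $\lambda_A$ is then the only one odd under $CP$ and under time reversal $T$. Each of these transformations maps the theory with coupling $\lambda_A$ to the one with $-\lambda_A$.

Consider elastic scattering off any nucleus of spin $J$, with center-of-mass momenta ${\bf p}\to{\bf p}'$ and spin projections $\mu\to\mu'$. Time reversal gives the exact reciprocity relation
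\begin{equation}
{\cal M}_{\mu'\mu}({\bf p}',{\bf p};\lambda_A)=(-1)^{\mu-\mu'}{\cal M}_{-\mu,-\mu'}(-{\bf p},-{\bf p}';-\lambda_A).
\end{equation}
The spin-independent amplitude is $F={\rm Tr}\,{\cal M}/(2J+1)$, and so it obeys
\begin{equation}
F({\bf p}',{\bf p};\lambda_A)=F(-{\bf p},-{\bf p}';-\lambda_A).
\end{equation}
By rotational invariance, $F$ depends on the momenta only through ${\bf p}^2={\bf p}'^2$ and ${\bf p}\cdot{\bf p}'$. These are the same on the two sides. Hence $F$ is even in $\lambda_A$. Since the darkon decouples at $\lambda_A=0$,
\begin{equation}
F={\cal O}(\lambda_A^2).\label{rule}
\end{equation}
Similarly, $h$ and an $s$-wave darkon pair are both $CP$ even. Applying $CP$ shows that the $h\to DD$ amplitude is even in $\lambda_A$, so it too starts at second order.

The argument involves no expansion in the gauge or Yukawa couplings and no nuclear model. It holds at every momentum transfer, includes many-nucleon currents, and applies to any $CP$-conserving Higgs sector. For spinless nuclei, such as $^{40}$Ar and the even xenon isotopes, $F$ is the entire elastic amplitude. Annihilation is not suppressed, because $DD\to q\bar q$ can reach the $CP$-odd $^1S_0$ state at first order in $\lambda_A$.

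When SM $CP$ violation is restored, a term in $F$ odd in $\lambda_A$ must also be odd in the SM phases. It therefore carries either $\bar\theta_{\rm QCD}\lesssim10^{-10}$, or the Jarlskog invariant $3\times10^{-5}$ together with weak loop factors. Both are negligible against the percent level that matters here.

No exact symmetry imposes Eq.~(\ref{bc}), since $D^2|H_1|^2$ is always allowed. However, the same spurion argument shows that the three $CP$-even portals are regenerated only at order $\lambda_A^2$. Whether a cancellation is needed thus depends on the size of the second-order terms, to which we now turn.

The bosonic Lagrangian, including $\lambda_A$, is invariant under $CP$ combined with $H_2\to-H_2$. The field $H$ is odd under this transformation, so bosonic loops generate no $HDD$ vertex. To find the $hDD$ vertex we use the darkon self-energy from the interaction $-\lambda_A(v+h)AD^2$. At one loop it consists of a $D$-$A$ bubble and a darkon tadpole attached by an $A$ line:
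\begin{equation}
\delta m_D^2=-\frac{\lambda_A^2v^2}{4\pi^2}\,B-\frac{2\lambda_A^2v^2}{m_A^2}\langle D^2\rangle,\qquad\langle D^2\rangle=-\frac{m_D^2}{16\pi^2}\Big(\ln\frac{\Lambda^2}{m_D^2}+1\Big).\label{self}
\end{equation}
With $r=m_A^2/m_D^2>4$, the bubble integral is
\begin{align}
B&=-\int_0^1dx\,\ln\frac{xm_A^2+(1-x)^2m_D^2}{\Lambda^2}\nonumber\\
&=\ln\frac{\Lambda^2}{m_D^2}+2-\frac r2\ln r+\sqrt{r^2-4r}\;\ln\frac{\sqrt r+\sqrt{r-4}}2 .
\end{align}
There is no Goldstone-boson bubble, because $H_2$ has no tree-level vacuum expectation value.

A zero-momentum $h$ is a shift of $v$. The induced coupling is therefore $\lambda_h^{\rm eff}=\partial(\delta m_D^2)/\partial v^2$, with $\partial m_A^2/\partial v^2=\bar Z/2$. Its two parts contribute to ${\cal A}$ the amounts
\begin{align}
a_1&=-\frac{\sigma_{\rm tot}}{m_h^2}\,\frac{\lambda_A^2}{4\pi^2}\Big(B+\frac{\bar Zv^2}{2}\frac{\partial B}{\partial m_A^2}\Big),\label{a1}\\
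a_2&=-\frac{\sigma_{\rm tot}}{m_h^2}\,\frac{2\lambda_A^2\langle D^2\rangle}{m_A^2}\Big(1-\frac{\bar Zv^2}{2m_A^2}\Big).
\end{align}
The logarithm in $a_1$ represents the running $d\lambda_h/d\ln\mu=\lambda_A^2/(2\pi^2)$ below $\Lambda$.

In the remaining graphs two $A$ lines end on the quarks. From here on we let $H_2$ couple only to the right-handed $b$ quark, so that only $k_b$ is nonzero, and write $P=P_b(0)$. If one $A$ line ends on a darkon tadpole, the $b$ mass acquires a phase. For constant fields the mass term is $m_b[1-i\gamma_5P(D^2+\langle D^2\rangle)]$. Its modulus contains $m_bP^2\langle D^2\rangle D^2$, which gives
\begin{equation}
a_3=-\sigma_bP^2\langle D^2\rangle .
\end{equation}
If instead both $A$ lines attach to the incoming darkon line, closing the $b$ loop yields a two-loop coupling to gluons. In Appendix~\ref{glue} we obtain
\begin{equation}
a_4=-\frac{3\sigma_bm_b^2P^2}{2\pi^2}\,I,\qquad0<I<\frac13\Big[2+\ln(1+r)-\frac r{1+r}\Big].\label{a4}
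\end{equation}
At leading order in $\alpha_s$ and the weak couplings, ${\cal A}=a_1+a_2+a_3+a_4$.

The $h\to DD$ amplitude is simplest for $\bar Z=0$, where there is no $hAA$ vertex. The bubble then carries the momentum of an on-shell darkon and equals $B$. Of the two tadpole graphs, one has an $A$ line at zero momentum and the other has one at the Higgs momentum. Therefore
\begin{gather}
\lambda_h^{\rm dec}=-\lambda_A^2\Big[\frac B{4\pi^2}+\frac{\langle D^2\rangle}{m_A^2}+\frac{\langle D^2\rangle}{m_A^2-m_h^2}\Big],\nonumber\\
\Gamma(h\to DD)=\frac{(\lambda_h^{\rm dec}\,v)^2}{8\pi m_h}\sqrt{1-\frac{4m_D^2}{m_h^2}} .\label{inv}
\end{gather}

\section{Light darkon without cancellations\label{example}}

For a direct comparison with Eqs.~(\ref{iv}) and (\ref{bound}), we choose
\begin{equation}
m_D=50\,{\rm GeV},\qquad m_A=m_H=m_{H^\pm}=200\,{\rm GeV},\qquad Z_{3,4,5}=0,\qquad k_b=12 .
\end{equation}
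The relic density fixes $\lambda_Ak_b=C_{\rm th}(m_A^2-4m_D^2)/m_b=0.418$. Thus $\lambda_A=0.035$ and $P=1.05\times10^{-5}\,{\rm GeV}^{-2}$, while $B=\ln(\Lambda^2/m_A^2)+0.84$.

Table~\ref{tab} lists the results of Eqs.~(\ref{a1})--(\ref{a4}). We estimate that hadronic inputs and higher orders make the amplitudes uncertain by about 20\%. For $\Lambda=10$ TeV we find $\Delta\simeq0.9$, against $\Delta\gtrsim75$ for every scalar-coupled solution with the same masses and $r_S=1$. The cross-section is about $2\times10^4$ times smaller than the bound in Eq.~(\ref{iv}). Equation~(\ref{inv}) gives $\lambda_h^{\rm dec}=-2.5\times10^{-4}$, and with a Higgs width of 4.1 MeV,
\begin{equation}
{\cal B}(h\to DD)\simeq2\times10^{-4}.
\end{equation}

\begin{table}[t]
\caption{Contributions to ${\cal A}$, in units of $10^{-9}\,{\rm GeV}^{-1}$, when Eq.~(\ref{bc}) holds at the scale $\Lambda$. We use ${\cal A}_{\max}=7.2$ in these units. The bound on $a_4$ conservatively takes $m_b=4.8$ GeV.\label{tab}}
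\begin{ruledtabular}
\begin{tabular}{ccccccc}
$\Lambda$ (TeV)&$a_1$&$a_2$&$a_3$&$|a_4|$&$\Delta$&$\sigma_{\rm el}^N\ (10^{-48}\,{\rm cm}^2)$\\\hline
1&$-2.3$&0.12&0.75&$<0.04$&0.4&0.1\\
10&$-4.9$&0.20&1.24&$<0.04$&0.9&0.5\\
100&$-7.5$&0.29&1.74&$<0.04$&1.3&1.3
\end{tabular}
\end{ruledtabular}
\end{table}

The scattering that survives at first order in $\lambda_A$ is harmless. The nucleon matrix element of $m_b\bar bi\gamma_5b$ is $\tilde\sigma\bar Ni\gamma_5N$, with $|\tilde\sigma|\lesssim0.4$ GeV~\cite{bishara}. The corresponding spin-dependent cross-section is Eq.~(\ref{el}) with ${\cal A}\to P\tilde\sigma|{\bf q}|/(2m_N)$. It is below $10^{-44}\,{\rm cm}^2$ for momentum transfers $|{\bf q}|\le0.2$ GeV, whereas the spin-dependent limits are above $10^{-43}\,{\rm cm}^2$~\cite{lz}.

The vacuum is stable, although the portal has no definite sign. Put $X=|H_1|^2-v^2/2$, $Y=|H_2|^2$, and $\xi=4\lambda_A^2/\lambda_D$. Using $|{\rm Im}(H_1^\dagger H_2)|\le|H_1||H_2|$ and completing the square in $D^2$, we find that the full tree-level potential is at least
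\begin{equation}
\tfrac12Z_1X^2-\xi XY+\tfrac12Z_2Y^2+\big(m_A^2-\tfrac12\xi v^2\big)Y+\tfrac12m_D^2D^2 .
\end{equation}
Our vacuum is therefore the global minimum if $\xi<\sqrt{Z_1Z_2}$ and $\xi<2m_A^2/v^2$. Both conditions hold for $Z_2=Z_1=0.26$ and $\lambda_D=0.1$, which gives $\xi=0.05$.

The Yukawa enhancement is 12, in place of the ${\cal O}(10^3)$ of Ref.~\cite{hrt}. The extra doublet is degenerate and has no $hH^+H^-$ coupling, so it leaves the $\rho$ parameter and $h\to\gamma\gamma$ unchanged at one loop. The main collider signal is $b$-associated production of $H,A\to b\bar b$, in which $k_b$ plays the role of $\tan\beta$. We chose $k_b$ below the limits of 14 to 50 obtained in a supersymmetric benchmark in Ref.~\cite{cms1}, but we have not recast that search or its 13-TeV successor~\cite{cms2}. Since $a_1\propto(m_A^2-4m_D^2)^2/k_b^2$ up to a logarithm, keeping $\Delta\lesssim1$ at $\Lambda=10$ TeV requires roughly $k_b\gtrsim(m_A^2-4m_D^2)/(50\,{\rm GeV})^2$. Such searches can therefore test the scenario.

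The portal transmits a little $CP$ violation to the visible sector. For $\Lambda=10$ TeV the $h$-$A$ mixing angle is $|\lambda_A\langle D^2\rangle|/(m_A^2-m_h^2)\simeq3\times10^{-4}$. The resulting $CP$-odd $hb\bar b$ coupling is at most a few per mille of the SM one, well below the sensitivity of electric dipole moment experiments~\cite{edm}.

Two general naturalness problems remain. The phase $|P\langle D^2\rangle|\simeq2\times10^{-3}$ of the $b$ mass contributes to $\bar\theta_{\rm QCD}$, so the strong $CP$ problem needs a solution insensitive to such shifts, for example an axion. In addition, $\langle D^2\rangle$, like the scalar masses, would be quadratically sensitive to a hard cutoff. Our $\Delta$ counts logarithmic and finite corrections only.

Finally, the selection rule does not suppress annihilation today, which proceeds into $b\bar b$ at about $2\times10^{-26}\,{\rm cm^3/s}$. At 50 GeV this rate is allowed by Planck~\cite{planck} and is close to the DM fit of the Galactic Center excess~\cite{gce}. The dwarf-galaxy limits depend on the halo priors. Reference~\cite{ando} finds that a thermal rate into $b\bar b$ is excluded only below 25--40 GeV with priors from structure formation, but up to about 150 GeV with uninformative ones (see also Ref.~\cite{raman}). Our example is allowed in the former case and not in the latter. In either case these data exclude a nonresonant thermal $b\bar b$ signal in the 5--20 GeV range emphasized in Ref.~\cite{hrt}, and we do not claim to reopen that range.

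\section{Conclusions\label{concl}}

We have examined whether a light darkon annihilating into quarks in the THDM+D needs cancellations to coexist with a SM-like Higgs and with direct searches. For flavor-diagonal scalar couplings it does. At $m_D=50$ GeV and $m_H\ge200$ GeV the cancellation must reach about one part in 75 or better, with or without isospin violation.

The $CP$-odd portal removes this requirement without adding a field. Time reversal and $CP$ eliminate the first-order spin-independent amplitude on all nuclei and the first-order $h\to DD$ amplitude, to all orders in the $CP$-conserving interactions. In our example the second-order terms satisfy the LZ limit even when added in absolute value, for $\Lambda$ up to about 10 TeV.

The scenario can be tested in three ways. It points to a nucleon cross-section of order $10^{-49}$ to $10^{-48}\,{\rm cm}^2$, to a pseudoscalar of a few hundred GeV or less with an enhanced $b$ coupling, and to a gamma-ray signal at the present sensitivity of dwarf-galaxy observations.

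\appendix
\section{Darkon-gluon effective coupling\label{glue}}

We need the term proportional to ${\cal G}$ in the correlator of two currents $\bar bi\gamma_5b$,
\begin{equation}
\Pi(q)=-i\int\frac{d^4k}{(2\pi)^4}\,{\rm Tr}\big[\gamma_5{\cal S}(k)\gamma_5{\cal S}(k')\big],\qquad k'=k-q .
\end{equation}
This coefficient is known from QCD sum rules~\cite{rry}. We rederive it in a form that is easy to bound. In the fixed-point gauge, with $m=m_b$ and $d=k^2-m^2$, the relevant terms of the propagator are~\cite{rry}
\begin{equation}
{\cal S}(k)=\frac{\slashed k+m}{d}-\frac{g_s}4\,t^aG^a_{\mu\nu}\frac{\{\sigma^{\mu\nu},\slashed k+m\}}{d^2}+\frac{\pi^2{\cal G}}{3}\,\frac{m(k^2+m\slashed k)}{d^4}.
\end{equation}
Taking the traces and projecting on the scalar gluon operator gives, with $d'=k'^2-m^2$,
\begin{equation}
\Pi_{\cal G}=-4\pi^2i\,{\cal G}\int\frac{d^4k}{(2\pi)^4}\Big[\frac{2m^2\,k\cdot q}{d^4\,d'}+\frac{2m^2-k\cdot k'}{2\,d^2\,d'^2}\Big]\equiv{\cal G}\,\varphi(Q^2),
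\end{equation}
where $Q^2=-q^2$. With $u=x(1-x)$ and $M^2=m^2+uQ^2$, Feynman parametrization yields
\begin{equation}
\varphi(Q^2)=\int_0^1dx\,\Big[\frac{m^2Q^2\,x(1-x)^3}{6M^6}+\frac u{8M^2}+\frac{3m^2u}{8M^4}\Big].\label{phi}
\end{equation}
As a check, $\varphi(0)=1/(12m^2)$. This agrees with expanding the low-energy Lagrangian $({\cal G}/12)\ln|m+i\epsilon|$, implied by Eq.~(\ref{svz}), to second order in a constant pseudoscalar source $\epsilon$.

All three terms in Eq.~(\ref{phi}) are positive. In the first we use $M^2\ge(1-x)(m^2+xQ^2)$ and then extend the integral to $x=\infty$. In the other two we use $M^2\ge uQ^2$ and $M^4\ge4m^2uQ^2$, respectively. It follows that
\begin{equation}
0<Q^2\varphi\le\tfrac1{12}+\tfrac18+\tfrac3{32}<\tfrac13 .\label{phibound}
\end{equation}

The source of the current is $m_bP_b(-Q^2)D^2$. At second order we contract one darkon from each source, which can be done in four ways. In Euclidean space this gives
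\begin{equation}
\delta{\cal L}=2D^2{\cal G}\int\frac{d^4Q}{(2\pi)^4}\,\frac{m_b^2P_b^2(-Q^2)\,\varphi(Q^2)}{Q^2+2im_DQ\cos\theta}.
\end{equation}
The four-dimensional angular average of the darkon propagator is $2/\big(Q^2+\sqrt{Q^4+4m_D^2Q^2}\big)$. Hence
\begin{equation}
\delta{\cal L}=\frac{m_b^2P^2I}{8\pi^2}\,D^2{\cal G},\qquad I=\int_0^\infty dQ^2\,\frac{2\varphi(Q^2)}{1+\sqrt{1+4m_D^2/Q^2}}\;\frac{m_A^4}{(m_A^2+Q^2)^2}.
\end{equation}
Inserting $\langle N|{\cal G}|N\rangle=-12\sigma_b$ gives $a_4$.

By Eq.~(\ref{phibound}), the integrand of $I$ is less than $1/(3m_DQ)$ for $Q<m_D$ and less than $m_A^4/[3Q^2(m_A^2+Q^2)^2]$ for $Q>m_D$. Integrating these two expressions gives the bound in Eq.~(\ref{a4}), which is $I<1.3$ for $r=16$. The twist-two gluon operator from the same graphs enters the nucleon amplitude at one higher order in $\alpha_s$.

\begin{thebibliography}{99}
\bibitem{atlas} ATLAS Collaboration, arXiv:2301.10731.
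\bibitem{lz} J.~Aalbers {\it et al.} (LZ Collaboration), arXiv:2410.17036.
\bibitem{darkon} V.~Silveira and A.~Zee, Phys. Lett. B {\bf161}, 136 (1985); J.~McDonald, Phys. Rev. D {\bf50}, 3637 (1994); C.~P.~Burgess, M.~Pospelov, and T.~ter Veldhuis, Nucl. Phys. B {\bf619}, 709 (2001).
\bibitem{escudero} M.~Escudero and T.~Hambye, arXiv:2505.02408.
\bibitem{hrt} X.-G.~He, B.~Ren, and J.~Tandean, arXiv:1112.6364.
\bibitem{later} A.~Drozd, B.~Grzadkowski, J.~F.~Gunion, and Y.~Jiang, arXiv:1510.07053; X.-G.~He and J.~Tandean, arXiv:1609.03551.
\bibitem{amp} W.~Altmannshofer, B.~Maddock, and S.~Profumo, arXiv:1907.01726.
\bibitem{pole} K.~Griest and D.~Seckel, Phys. Rev. D {\bf43}, 3191 (1991); L.~Wang {\it et al.}, arXiv:1801.08317; J.~Herms, S.~Jana, Vishnu~P.~K., and S.~Saad, arXiv:2203.05579.
\bibitem{lepton} M.~S.~Boucenna and S.~Profumo, arXiv:1106.3368; P.~Bandyopadhyay, E.~J.~Chun, and R.~Mandal, arXiv:1709.08581.
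\bibitem{png} C.~Gross, O.~Lebedev, and T.~Toma, Phys. Rev. Lett. {\bf119}, 191801 (2017).
\bibitem{cpv} S.~Inoue, G.~Ovanesyan, and M.~J.~Ramsey-Musolf, arXiv:1508.05404; T.~Alanne, K.~Kainulainen, K.~Tuominen, and V.~Vaskonen, arXiv:1607.03303; J.~Lahiri and G.~Moortgat-Pick, arXiv:2603.21483.
\bibitem{coy} C.~Boehm {\it et al.}, arXiv:1401.6458; S.~Ipek, D.~McKeen, and A.~E.~Nelson, arXiv:1404.3716; A.~Berlin, S.~Gori, T.~Lin, and L.-T.~Wang, arXiv:1502.06000.
\bibitem{loops} T.~Abe, M.~Fujiwara, and J.~Hisano, arXiv:1810.01039; F.~Ertas and F.~Kahlhoefer, arXiv:1902.11070.
\bibitem{djouadi} A.~Djouadi, Phys. Rep. {\bf457}, 1 (2008).
\bibitem{steigman} G.~Steigman, B.~Dasgupta, and J.~F.~Beacom, arXiv:1204.3622.
\bibitem{sigma} M.~Hoferichter, J.~Ruiz de Elvira, B.~Kubis, and U.-G.~Mei\ss ner, arXiv:1506.04142; P.~Junnarkar and A.~Walker-Loud, arXiv:1301.1114.
\bibitem{svz} M.~A.~Shifman, A.~I.~Vainshtein, and V.~I.~Zakharov, Phys. Lett. B {\bf78}, 443 (1978).
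\bibitem{xenophobic} J.~L.~Feng, J.~Kumar, D.~Marfatia, and D.~Sanford, arXiv:1102.4331; J.~L.~Feng, J.~Kumar, and D.~Sanford, arXiv:1306.2315.
\bibitem{gs} M.~Gonz\'alez-Alonso and J.~Martin Camalich, arXiv:1309.4434.
\bibitem{bishara} F.~Bishara, J.~Brod, B.~Grinstein, and J.~Zupan, arXiv:1707.06998.
\bibitem{cms1} CMS Collaboration, arXiv:1506.08329.
\bibitem{cms2} CMS Collaboration, arXiv:2502.06568.
\bibitem{edm} J.~Brod, J.~M.~Cornell, D.~Skodras, and E.~Stamou, arXiv:2203.03736.
\bibitem{planck} Planck Collaboration, arXiv:1807.06209.
\bibitem{gce} F.~Calore, I.~Cholis, C.~McCabe, and C.~Weniger, arXiv:1411.4647.
\bibitem{ando} S.~Ando {\it et al.}, arXiv:2002.11956.
\bibitem{raman} K.~Raman, D.~Folsom, M.~Kaplinghat, M.~Lisanti, and B.~R.~Safdi, arXiv:2607.27326.
\bibitem{rry} L.~J.~Reinders, H.~Rubinstein, and S.~Yazaki, Phys. Rep. {\bf127}, 1 (1985); V.~A.~Novikov, M.~A.~Shifman, A.~I.~Vainshtein, and V.~I.~Zakharov, Fortsch. Phys. {\bf32}, 585 (1984).
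\end{thebibliography}

\end{document}
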